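\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Adm}{\mathit{Adm}}
\newcommand{\res}{R_{\lambda,h}}
\newcommand{\rest}{\mathbf{v}_{\kappa,h}}

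\title[Viscosity solutions via stopping]{Existence of viscosity solutions for Hamilton-Jacobi equations via a stopping argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Della Corte and Kraaij showed that the semi-continuous regularizations of the discounted and the finite-horizon value function of a Lagrangian control problem are viscosity sub- and supersolutions for a pair of Hamiltonians that carry a Lyapunov function. We prove these four statements by one short argument: a curve is started near an extremum and is stopped as soon as the desired inequality almost holds.

The proof needs no uniform cost bounds, compact containment or equi-continuity of curves, and the extremum need not be strict. Two of the original hypotheses, one of which is superlinear growth of the Lagrangian, are not used.

\smallskip
\noindent\textbf{Keywords}\emph{: Hamilton--Jacobi equations, viscosity solutions, Lyapunov function, dynamic programming, hitting time}
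\end{abstract}

\maketitle

\section{Introduction}

In this work, we give a short proof of the existence theorems of Della Corte and Kraaij \cite[Theorems 3.11 and 3.12]{DCKr24}. They concern the stationary equation
\begin{equation*}
    u(x) - \lambda \cH(x,\dd u(x)) = h(x)
\end{equation*}
and the evolutionary equation
\begin{equation*}
    \partial_t u(x,t) + \kappa u(x,t) - \cH(x,\dd_x u(x,t)) = 0, \qquad u(x,0) = h(x),
\end{equation*}
on a subset $\cM$ of a manifold, with $\lambda > 0$ and $\kappa \geq 0$. Given a Lagrangian $\cL$ and a set of curves $\Adm$, the candidate solutions are
\begin{align}
    \res(x) & := \sup_{\gamma \in \Adm,\, \gamma(0) = x} \int_0^\infty e^{-s/\lambda} \left( \frac{h(\gamma(s))}{\lambda} - \cL(\gamma(s),\dot\gamma(s)) \right) \dd s, \label{eq:R} \\
    \rest(x,t) & := \sup_{\gamma \in \Adm,\, \gamma(0) = x} \left\{ e^{-\kappa t} h(\gamma(t)) - \int_0^t e^{-\kappa s} \cL(\gamma(s),\dot\gamma(s)) \, \dd s \right\}. \label{eq:v}
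\end{align}
These functions may be discontinuous, and the suprema need not be attained. The theorems say that their upper and lower regularizations are sub- and supersolutions, once $\cH$ is replaced by an upper and a lower Hamiltonian that are tied to $\cL$ by Young's inequality and are combined with a Lyapunov function $\Upsilon$.

\textbf{Main ideas.}
Take the subsolution case. Let $w$ be the value function minus the test function, normalized to $\sup w = 0$. Let $k$ be the residual of the test function in the equation, signed so that the subsolution inequality reads $k \geq 0$. We need a point at which $w^* = 0$ and $k \geq 0$.
\begin{enumerate}[(a)]
    \item \, [Proposition \ref{prop:path}] Along an almost optimal path $\xi$, up to an error that is uniformly small in $\tau$,
    \begin{equation*}
        w(\xi(0)) \leq \int_0^\tau e^{-\kappa s} k(\xi(s)) \, \dd s + e^{-\kappa \tau} w(\xi(\tau)),
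    \end{equation*}
    where $\kappa = \lambda^{-1}$ in the stationary case.
    \item \, [Lemma \ref{lemma:stop}] Start where $w$ is almost $0$, and stop when $k \geq -\delta$ for the first time. Both terms on the right are then non-positive, so both are almost $0$. The first tells us that the path does stop, the second that $w$ is still almost $0$ when it does.
\end{enumerate}
Any limit point of the stopping locations, as $\delta \downarrow 0$, is the point we need. How far the path has travelled is irrelevant. The initial condition enters by also stopping when the remaining time runs out, and supersolutions are obtained by a change of sign.

\textbf{Discussion and relation to previous works.}
The setting and the theorems are those of \cite{DCKr24}. So are the use of almost optimal curves and the combination of Young's inequality with the Lyapunov bound that underlies (a). The proof there follows curves during a time $1/n$ and passes to the limit in difference quotients. For this the curves must shrink to a point, which is derived from cost bounds, compact containment and an equi-continuity estimate \cite[Sections 8 and 9]{DCKr24}. A limit is then computed for each of the four statements \cite[Sections 10 and 11]{DCKr24}. Step (b) replaces these estimates and limits.

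The dynamic programming principle is classical \cite{BaCD97}, and so is its use at an exit time. The argument closest to ours is the standard one of stochastic control, see e.g.\ Bouchard and Touzi \cite{BoTo11}, in which the extremum is made strict and the process is stopped on leaving a small ball. Making the extremum strict changes the test function. Here the lower Young inequality is only assumed for a prescribed set of test functions, which may consist of a single element. By stopping on a level set of the residual we avoid both the perturbation and the localization.

That a suitable extremum can be produced by a global argument is known from the method of Feng and Kurtz \cite[Chapters 7 and 8]{FK06}, see also \cite[Section 4]{Kr19}. That method addresses the stationary equation and goes through the resolvent identity for the whole family of value functions. We use one value function and treat both equations together. For related existence results in terms of martingale problems and nonlinear semigroups, see \cite{CoKu15,FuNe25}. No result from any of these works is used below.

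\textbf{Organization of the work.}
Sections \ref{sec:setting} and \ref{sec:results} contain the notation, assumptions and theorems. The proof occupies Sections \ref{sec:dpp}, \ref{sec:path} and \ref{sec:existence}. Appendix \ref{app:viscosity} recalls the notion of solution, and Appendix \ref{app:continuity} shows that $\Upsilon$ has to be understood as continuous.

\section{General setting and notation} \label{sec:setting}

Let $\cX$ be a finite-dimensional smooth manifold. Let $\cM \subseteq \cX$ be non-empty and \emph{well-behaved}: two functions in $C^1(\cX)$ that agree on $\cM$ have the same differential on $\cM$. We write $T\cM$ and $T^*\cM$ for the restrictions to $\cM$ of the tangent and cotangent bundles of $\cX$. The space $C^1(\cM)$ consists of the restrictions of functions in $C^1(\cX)$, and $C^1_l(\cM)$ and $C^1_u(\cM)$ consist of its elements that are bounded below and above, respectively. The upper and lower semi-continuous regularizations of a function $u$ are $u^*$ and $u_*$. A \emph{curve} is a locally absolutely continuous map $[0,\infty) \to \cM$.

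Viscosity sub- and supersolutions are meant in the sense of \cite{DCKr24}, see Definitions \ref{def:stationary} and \ref{def:evolutionary}.

\section{Assumptions and main results} \label{sec:results}

\subsection{The control problem}

\begin{assumption} \label{ass:L}
The set of curves $\Adm$ is closed under shifts and concatenation. That is, if $\gamma \in \Adm$ and $\tau > 0$, then $\gamma(\tau + \cdot) \in \Adm$, and for each $\tilde\gamma \in \Adm$ with $\tilde\gamma(0) = \gamma(\tau)$, the curve that follows $\gamma$ up to time $\tau$ and $\tilde\gamma(\cdot - \tau)$ afterwards is in $\Adm$. The map $\cL : T\cM \to (-\infty,\infty]$ is measurable, and there are $\cL_{\min},\cL_{\max} \in \bR$ such that:
\begin{enumerate}[(a)]
    \item $\cL \geq \cL_{\min}$.
    \item Each $x \in \cM$ is the starting point of some $\gamma \in \Adm$ such that, for all $\tau > 0$ and all continuous $\rho \geq 0$,
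    \begin{equation*}
        \int_0^\tau \cL(\gamma(s),\dot\gamma(s)) \rho(s) \, \dd s \leq \cL_{\max} \int_0^\tau \rho(s) \, \dd s.
    \end{equation*}
\end{enumerate}
\end{assumption}

\begin{assumption} \label{ass:Lyapunov}
There are a continuous function $\Upsilon : \cM \to [1,\infty)$ with compact sublevel sets and a constant $C_\Upsilon$ such that, for all $\gamma \in \Adm$ and $\tau > 0$,
\begin{equation} \label{eq:Lyapunov}
    \Upsilon(\gamma(\tau)) - \Upsilon(\gamma(0)) \leq \int_0^\tau \big( \cL(\gamma(s),\dot\gamma(s)) + C_\Upsilon \big) \, \dd s.
\end{equation}
\end{assumption}

In \cite{DCKr24} the continuity of $\Upsilon$ is implicit: $\Upsilon$ is a summand of the test functions, and these are continuous by Definitions A.1 and A.2 of that paper. Without it the result is false, see Appendix \ref{app:continuity}.

\subsection{The upper and lower Hamiltonians}

Consider maps $\cH_\dagger, \cH_\ddagger : T^*\cM \to \bR$ and arbitrary domains $\cD(H_\dagger) \subseteq C^1_l(\cM)$ and $\cD(H_\ddagger) \subseteq C^1_u(\cM)$. Write $H_\dagger f(x) := \cH_\dagger(x,\dd f(x))$ and $H_\ddagger f(x) := \cH_\ddagger(x,\dd f(x))$.

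\begin{assumption} \label{ass:upper}
The map $\cH_\dagger$ is upper semi-continuous, and
\begin{equation*}
    \langle p,v \rangle \leq \cL(x,v) + \cH_\dagger(x,p) \qquad \text{for all } x \in \cM, \ v \in T_x\cM, \ p \in T_x^*\cM.
\end{equation*}
\end{assumption}

\begin{assumption} \label{ass:lower}
The map $\cH_\ddagger$ is lower semi-continuous. Given $f \in \cD(H_\ddagger)$, each $x \in \cM$ is the starting point of some $\gamma \in \Adm$ such that, for all $\tau > 0$,
\begin{equation*}
    f(\gamma(\tau)) - f(x) \geq \int_0^\tau \big( \cL(\gamma(s),\dot\gamma(s)) + H_\ddagger f(\gamma(s)) \big) \, \dd s.
\end{equation*}
\end{assumption}

\begin{definition} \label{def:operators}
The operators $H_\dagger^\Upsilon$ and $H_\ddagger^\Upsilon$ are the sets of pairs
\begin{align*}
    H_\dagger^\Upsilon & := \big\{ \big( (1-\eps) f + \eps \Upsilon, \ (1-\eps) H_\dagger f + \eps C_\Upsilon \big) \ \big| \ f \in \cD(H_\dagger), \ \eps \in (0,1) \big\}, \\
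    H_\ddagger^\Upsilon & := \big\{ \big( (1+\eps) f - \eps \Upsilon, \ (1+\eps) H_\ddagger f - \eps C_\Upsilon \big) \ \big| \ f \in \cD(H_\ddagger), \ \eps \in (0,1) \big\}.
\end{align*}
\end{definition}

\subsection{Main results}

\begin{theorem}[The stationary equation] \label{thm:stationary}
Suppose that Assumptions \ref{ass:L} and \ref{ass:Lyapunov} hold. Let $\lambda > 0$ and let $h : \cM \to \bR$ be bounded.
\begin{enumerate}[(a)]
    \item If Assumption \ref{ass:upper} holds and $h$ is upper semi-continuous, then $(\res)^*$ is a viscosity subsolution of $u - \lambda H_\dagger^\Upsilon u = h$.
    \item If Assumption \ref{ass:lower} holds and $h$ is lower semi-continuous, then $(\res)_*$ is a viscosity supersolution of $u - \lambda H_\ddagger^\Upsilon u = h$.
\end{enumerate}
\end{theorem}

\begin{theorem}[The evolutionary equation] \label{thm:evolutionary}
Suppose that Assumptions \ref{ass:L} and \ref{ass:Lyapunov} hold. Let $T > 0$ and $\kappa \geq 0$, let $h : \cM \to \bR$ be bounded, and consider $\rest$ on $\cM \times [0,T]$.
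\begin{enumerate}[(a)]
    \item If Assumption \ref{ass:upper} holds and $h$ is upper semi-continuous, then $(\rest)^*$ is a viscosity subsolution of $\partial_t u + \kappa u - H_\dagger^\Upsilon u = 0$, $u(\cdot,0) = h$.
    \item If Assumption \ref{ass:lower} holds and $h$ is lower semi-continuous, then $(\rest)_*$ is a viscosity supersolution of $\partial_t u + \kappa u - H_\ddagger^\Upsilon u = 0$, $u(\cdot,0) = h$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Assumptions 3.2(c) and 3.8(c)]{DCKr24} it is also required that $\cL$ grows superlinearly over compact sets and that $\inf H_\ddagger f > -\infty$ for $f \in \cD(H_\ddagger)$. We need neither. Since Assumption \ref{ass:upper} itself forces superlinear growth, the gain in generality concerns the supersolutions.
\end{remark}

\section{Dynamic programming} \label{sec:dpp}

To treat both equations together, we regard the stationary problem as the one in which the remaining time is always $\infty$. Let $\cZ := \cM \times I$, where the set of times $I$ and the running reward $r$ are
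\begin{equation*}
\begin{array}{lll}
    I := [0,T], & r := 0 & \text{for Theorem \ref{thm:evolutionary}}, \\[2pt]
    I := \{\infty\}, & r := \lambda^{-1} h, \quad \kappa := \lambda^{-1} \quad & \text{for Theorem \ref{thm:stationary}}.
\end{array}
\end{equation*}
In both cases $I$ is compact. For $\gamma \in \Adm$ and $t \in I$, write $\ell_\gamma(s) := \cL(\gamma(s),\dot\gamma(s))$ and
\begin{equation*}
    J(\gamma,t) := \int_0^t e^{-\kappa s} \big( r(\gamma(s)) - \ell_\gamma(s) \big) \, \dd s + e^{-\kappa t} h(\gamma(t)) \in [-\infty,\infty),
\end{equation*}
where the last term is omitted if $t = \infty$. Then
\begin{equation*}
    u(x,t) := \sup_{\gamma \in \Adm,\, \gamma(0) = x} J(\gamma,t)
\end{equation*}
is the value function \eqref{eq:R} or \eqref{eq:v}. It is bounded on $\cZ$, since Assumption \ref{ass:L} with $\rho(s) = e^{-\kappa s}$ gives
\begin{equation*}
    |u(x,t)| \leq \|h\|_\infty + \big( \|r\|_\infty + |\cL_{\min}| + |\cL_{\max}| \big) \int_0^t e^{-\kappa s} \, \dd s.
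\end{equation*}

\begin{lemma} \label{lemma:dpp}
Let $(x,t) \in \cZ$ and $\gamma \in \Adm$ with $\gamma(0) = x$. For every finite $\tau \in [0,t]$,
\begin{equation*}
    J(\gamma,t) \leq \int_0^\tau e^{-\kappa s} \big( r(\gamma(s)) - \ell_\gamma(s) \big) \, \dd s + e^{-\kappa \tau} u(\gamma(\tau),t-\tau) \leq u(x,t).
\end{equation*}
\end{lemma}

\begin{proof}
The concatenation of $\gamma$ at time $\tau$ with a curve $\tilde\gamma \in \Adm$ from $\gamma(\tau)$ has payoff equal to the displayed integral plus $e^{-\kappa\tau} J(\tilde\gamma,t-\tau)$. The middle expression is therefore the supremum of $J(\cdot,t)$ over these concatenations. They all lie in $\Adm$ and start at $x$, and $\gamma$ is one of them.
\end{proof}

\section{Subtracting the test function} \label{sec:path}

To treat sub- and supersolutions together, set
\begin{equation*}
    (\sigma,H,\bar u) := (1,H_\dagger,u^*) \ \text{ for parts (a)}, \qquad (\sigma,H,\bar u) := (-1,H_\ddagger,u_*) \ \text{ for parts (b)}.
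\end{equation*}
Fix $f \in \cD(H)$ and $\eps \in (0,1)$. The corresponding pair in Definition \ref{def:operators} is
\begin{equation*}
    \phi := (1-\sigma\eps) f + \sigma\eps \Upsilon, \qquad g := (1-\sigma\eps) Hf + \sigma\eps C_\Upsilon.
\end{equation*}
In the evolutionary case fix also $\theta \in C^1([0,T])$. In the stationary case let $\theta$ be a constant and $\theta' := 0$. On $\cZ$, define the test function $\psi(x,t) := \phi(x) + \theta(t)$ and
\begin{equation*}
    w := \sigma (u - \psi), \qquad k := \sigma (r + g - \theta' - \kappa \psi).
\end{equation*}
The functions $\sigma r$ and $\sigma g$ are upper semi-continuous and $\psi$ and $\theta'$ are continuous, so $k$ is upper semi-continuous. As $u$ and $\theta$ are bounded and $\sigma f$ is bounded below, there is a constant $C$ with
\begin{equation} \label{eq:coercive}
    w(x,t) \leq C - \eps \Upsilon(x).
\end{equation}
Adding a constant to $\theta$ changes neither $\theta'$ nor the extremal points of $\bar u - \psi$. We may thus assume that
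\begin{equation} \label{eq:normalization}
    \sup_{\cZ} w = 0.
\end{equation}

\begin{proposition} \label{prop:path}
For every $z = (x,t) \in \cZ$ and $q > 0$ there is $\gamma \in \Adm$ with $\gamma(0) = x$ such that the path $\xi(s) := (\gamma(s),t-s)$ satisfies, for every finite $\tau \in [0,t]$,
\begin{equation} \label{eq:path}
    w(z) \leq q + \int_0^\tau e^{-\kappa s} k(\xi(s)) \, \dd s + e^{-\kappa\tau} w(\xi(\tau)).
\end{equation}
\end{proposition}

\begin{proof}
Functions under an integral sign are evaluated along the path. We first choose $\gamma$ such that, for every finite $\tau \in [0,t]$, both $\ell_\gamma$ and $Hf \circ \gamma$ are integrable on $[0,\tau]$ and
\begin{align}
    \sigma \Big[ u(z) - e^{-\kappa\tau} u(\xi(\tau)) - \int_0^\tau e^{-\kappa s} (r - \ell_\gamma) \, \dd s \Big] & \leq q, \label{eq:value} \\
    \sigma \Big[ f(\gamma(\tau)) - f(x) - \int_0^\tau (\ell_\gamma + Hf) \, \dd s \Big] & \leq 0. \label{eq:Young}
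\end{align}

If $\sigma = 1$, take $\gamma$ with $J(\gamma,t) \geq u(z) - q$. Then $\ell_\gamma$ is integrable on $[0,\tau]$, and \eqref{eq:value} follows from the first inequality of Lemma \ref{lemma:dpp}. The function $Hf \circ \gamma$ is bounded above on $[0,\tau]$ by semi-continuity, and is almost everywhere at least $(f \circ \gamma)' - \ell_\gamma$ by Assumption \ref{ass:upper}. Hence it is integrable and \eqref{eq:Young} holds.

If $\sigma = -1$, take $\gamma$ from Assumption \ref{ass:lower}, which gives \eqref{eq:Young}. Both $\ell_\gamma$ and $Hf \circ \gamma$ are bounded below on $[0,\tau]$, so both are integrable by \eqref{eq:Young}. Now \eqref{eq:value} follows from the second inequality of Lemma \ref{lemma:dpp}.

Adding $(1-\sigma\eps)$ times \eqref{eq:Young} to $\eps$ times \eqref{eq:Lyapunov} gives $\sigma D(\tau) \leq 0$ for all finite $\tau \in [0,t]$, where
\begin{equation*}
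    D(\tau) := \phi(\gamma(\tau)) - \phi(x) - \int_0^\tau (\ell_\gamma + g) \, \dd s = \psi(\xi(\tau)) - \psi(z) - \int_0^\tau (\ell_\gamma + g - \theta') \, \dd s.
\end{equation*}
Consequently $\sigma \big[ e^{-\kappa\tau} D(\tau) + \kappa \int_0^\tau e^{-\kappa s} D(s) \, \dd s \big] \leq 0$. By Fubini's theorem, this reads
\begin{equation} \label{eq:test}
    \sigma \Big[ e^{-\kappa\tau} \psi(\xi(\tau)) - \psi(z) - \int_0^\tau e^{-\kappa s} (\ell_\gamma + g - \theta' - \kappa\psi) \, \dd s \Big] \leq 0.
\end{equation}
In the sum of \eqref{eq:value} and \eqref{eq:test} the Lagrangian cancels, and what remains is \eqref{eq:path}.
\end{proof}

\section{Existence of sub- and supersolutions} \label{sec:existence}

\begin{lemma} \label{lemma:stop}
For every $\delta > 0$, the closed set
\begin{equation*}
    F_\delta := \{ (x,t) \in \cZ \mid k(x,t) \geq -\delta \ \text{ or } \ t = 0 \}
\end{equation*}
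contains a point at which $w > -\delta$.
\end{lemma}

\begin{proof}
Let $q := \delta e^{-\kappa}/2$. By \eqref{eq:normalization} there is $z = (x,t)$ with $w(z) > -q$. Let $\xi$ be the path of Proposition \ref{prop:path}, and let $\tau$ be the minimum of $1$ and the first time at which $\xi$ is in $F_\delta$. Note that $\tau \leq t$, because $\xi(t) \in F_\delta$ if $t$ is finite. We have $k(\xi(s)) < -\delta$ for $s < \tau$, and $w \leq 0$. So \eqref{eq:path} gives
\begin{equation*}
    -\delta e^{-\kappa} < w(z) - q \leq e^{-\kappa} \big( -\delta\tau + w(\xi(\tau)) \big).
\end{equation*}
Both terms in the bracket are non-positive, so each exceeds $-\delta$. Thus $w(\xi(\tau)) > -\delta$ and $\tau < 1$. As $F_\delta$ is closed and $\xi$ is continuous, $\tau < 1$ implies $\xi(\tau) \in F_\delta$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:stationary} and \ref{thm:evolutionary}]
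The function $\bar u$ is bounded and has the required semi-continuity. By Lemma \ref{lemma:stop}, choose $z_n = (x_n,t_n) \in F_{1/n}$ with $w(z_n) > -1/n$. By \eqref{eq:coercive}, the $x_n$ lie in one sublevel set of $\Upsilon$, so we may pass to a subsequence converging to some $z_0 = (x_0,t_0) \in \cZ$.

Since $\psi$ is continuous, $\sigma(\bar u - \psi) = w^*$. This function is non-positive, and it vanishes at $z_0$ because $w(z_n) \to 0$. Hence $\bar u(z_0) = \psi(z_0)$, and $z_0$ is a global maximum of $\bar u - \psi$ if $\sigma = 1$ and a global minimum if $\sigma = -1$.

If $k(z_n) \geq -1/n$ for infinitely many $n$, then $k(z_0) \geq 0$ by upper semi-continuity. That is,
\begin{equation*}
    \sigma \big( \theta'(t_0) + \kappa \bar u(z_0) - g(x_0) - r(x_0) \big) \leq 0.
\end{equation*}
In the stationary case, multiplication by $\lambda$ gives the inequality of Definition \ref{def:stationary}. In the evolutionary case, this is the first alternative of Definition \ref{def:evolutionary}.

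Otherwise $t_n = 0$ for all large $n$. We are then in the evolutionary case, $t_0 = 0$, and $h(x_n) = u(z_n) \to \psi(z_0) = \bar u(z_0)$. Upper semi-continuity of $\sigma h$ gives $\sigma(\bar u(x_0,0) - h(x_0)) \leq 0$, which is the second alternative of Definition \ref{def:evolutionary}.
\end{proof}

\begin{remark}
If $\cM$ is compact, the proof also works for $\eps = 0$, that is, for the operators $H_\dagger$ and $H_\ddagger$ themselves. This recovers \cite[Remark 3.13]{DCKr24}.
\end{remark}

\appendix

\section{Viscosity solutions} \label{app:viscosity}

The following definitions are those of \cite[Appendix A]{DCKr24}, written for a set $A$ of pairs $(\phi,g)$ of real functions on $\cM$ with $\phi$ continuous.

\begin{definition} \label{def:stationary}
An upper semi-continuous function $u : \cM \to \bR$ that is bounded above is a \emph{viscosity subsolution} of $u - \lambda A u = h$ if, for each $(\phi,g) \in A$, the function $u - \phi$ has a global maximum $x_0$ with
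\begin{equation*}
    u(x_0) - \lambda g(x_0) - h(x_0) \leq 0.
\end{equation*}
A \emph{viscosity supersolution} is lower semi-continuous, bounded below, and satisfies the same condition with a global minimum and the reverse inequality.
\end{definition}

\begin{definition} \label{def:evolutionary}
An upper semi-continuous function $u : \cM \times [0,T] \to \bR$ that is bounded above is a \emph{viscosity subsolution} of $\partial_t u + \kappa u - Au = 0$, $u(\cdot,0) = h$ if, for each $(\phi,g) \in A$ and $\theta \in C^1([0,T])$, the function $u(x,t) - \phi(x) - \theta(t)$ has a global maximum $(x_0,t_0)$ with
\begin{equation*}
    \theta'(t_0) + \kappa u(x_0,t_0) - g(x_0) \leq 0, \qquad \text{or} \qquad t_0 = 0 \ \text{ and } \ u(x_0,0) \leq h(x_0).
\end{equation*}
A \emph{viscosity supersolution} is lower semi-continuous, bounded below, and satisfies the same condition with a global minimum and both inequalities reversed.
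\end{definition}

\begin{remark}
The definition in \cite{DCKr24} also quantifies over the horizon. One might therefore wish to test on $[0,T]$ a regularization $\bar u$ of $\rest$ that was taken over a longer time interval. This follows from Theorem \ref{thm:evolutionary} as well.

Extend $\theta$ to a $C^1$ function, set $\psi := \phi + \theta$, and let $m$ be the maximum of $\sigma(\bar u - \psi)$ over $\cM \times [0,T]$. For large $n$, let $\bar u_n$ be the regularization on $\cM \times [0,T+1/n]$, and let $z_n$ be the extremal point that the theorem provides for this horizon. We have $\sigma \bar u_n \leq \sigma \bar u$, with equality on $\cM \times [0,T]$, so
\begin{equation*}
    m \leq \sigma(\bar u_n - \psi)(z_n) \leq \sigma(\bar u - \psi)(z_n).
\end{equation*}
By a bound as in \eqref{eq:coercive}, a subsequence of $z_n$ converges to some $z_0 \in \cM \times [0,T]$. Upper semi-continuity gives $\sigma(\bar u - \psi)(z_0) = m$ and $\bar u_n(z_n) \to \bar u(z_0)$. Either alternative of Definition \ref{def:evolutionary} then passes to the limit, as $\sigma g$ and $\sigma h$ are upper semi-continuous.
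\end{remark}

\section{Continuity of the Lyapunov function} \label{app:continuity}

Compactness of the sublevel sets only makes $\Upsilon$ lower semi-continuous. The following example shows that this does not suffice for Theorem \ref{thm:stationary}, even when $\cL$ is superlinear.

Let $\cM = [0,1] \subseteq \bR$. Let $\Adm$ consist of the constant curve at $0$ and the curves $s \mapsto \min\{x+s,1\}$ with $x \in (0,1]$. Set $\cL(x,v) = 0$ for $|v| \leq 1$ and $\cL(x,v) = \infty$ otherwise, and take $\cH_\dagger(x,p) = |p|$ with $\cD(H_\dagger) = C^1(\cM)$. Assumptions \ref{ass:L} and \ref{ass:upper} hold. The function $\Upsilon$ that equals $1$ at $0$ and $3$ elsewhere has compact sublevel sets. It is constant along each curve in $\Adm$, so \eqref{eq:Lyapunov} holds with $C_\Upsilon = 0$.

For $\lambda = 1$ and $h(x) = x$ we have $\res(0) = 0$ and $\res(x) = x + 1 - e^{x-1}$ for $x > 0$. Hence $(\res)^*(0) = 1 - e^{-1}$. The choice $f = 0$, $\eps = 1/2$ gives the pair $(\phi,g) = (\Upsilon/2,0)$. The function $(\res)^* - \phi$ is positive at $0$ and at most $-1/2$ elsewhere. At its only maximum, the subsolution inequality would read $1 - e^{-1} \leq 0$.

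\end{document}
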